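\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,pifont}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\diag}{diag}

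\begin{document}

\title[Steinberg's theorem and Springer numbers]
{Steinberg's theorem and Springer numbers\\ for all crystallographic complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Steinberg's fixed point theorem, a finite reflection group acts freely off its reflecting hyperplanes. Puente and Shepler decided when this remains true for the split crystallographic complex reflection groups in the infinite family. We complete the classification: the theorem fails for every group with exceptional linear part and for every nonsplit group. We also describe the failure exactly. Stabilizers of points off the hyperplanes are cyclic, and those of a given order are conjugate. We attach codegrees to the genuine groups, prove an analog of the Lehrer--Springer criterion for the orders that occur, and list these orders for every irreducible group.
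\end{abstract}

\maketitle

\section{Introduction}

A \emph{crystallographic complex reflection group} is a discrete group $W$ of affine isometries of $V=\CC^n$ that is generated by reflections and has compact quotient $V/W$. Popov~\cite{Popov} classified these groups. We call the reflecting hyperplanes of $W$ \emph{mirrors} and write $V^\circ$ for their complement. Steinberg~\cite{St64,St68} proved that finite reflection groups and affine Weyl groups act freely on $V^\circ$. Following Puente and Shepler~\cite{PS}, we say that $W$ has the \emph{Steinberg property} if it does so too. A product has this property exactly when its factors do, and every group of rank one has it, so the question concerns irreducible groups of rank $n\geq2$.

Puente and Shepler answered the question for the split groups $G(r,p,n)\ltimes\Lambda$ and for type $A$. They left aside the nonsplit groups and the groups built on the $16$ exceptional linear parts. Some of these have been studied individually. Fixed points in $V^\circ$ were found by Cot\'e and McCammond~\cite{CM} for $G_4$, by Deraux~\cite{Deraux} for the nonsplit group over $G_{12}$, and by Markushevich and Moreau~\cite{MM} for $G_{24}$. Several quotients of rank two are worked out in~\cite{KTY}. The stronger condition that all stabilizers be generated by reflections means that $V/W$ is smooth, and it was studied by Auffarth and Lucchini Arteche~\cite{AL1,AL2}. Our first result settles all cases. The notation is that of~\cite{PS}, and the groups are described in Section~\ref{monomial}.

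\begin{theorem}\label{main}
An irreducible crystallographic complex reflection group of rank $n\geq2$ has the Steinberg property if and only if it is equivalent to one of
\begin{gather*}
[W(A_n)]^\alpha_1,\quad [G(2,1,n)]^\alpha_1,\quad [G(3,1,n)]_1,\quad [G(4,1,n)]_{1,2},\quad [G(6,1,n)]_1,\\
[G(4,2,n)]_{1,2},\quad [G(4,2,2)]_3,\quad [G(6,2,n)]_1,\quad [G(6,2,2)]_2,\quad [G(6,3,n)]_1 .
\end{gather*}
In particular, Steinberg's theorem fails for all nonsplit groups and for all groups with exceptional linear part.
\end{theorem}

Theorem~\ref{lattices} extends this to $G\ltimes\Lambda$ for an arbitrary $G$-invariant lattice $\Lambda$, whether or not reflections generate the group.

Since failure is so common, one wants to know which points of $V^\circ$ are fixed, and by what. Call $d\geq1$ a \emph{Springer number} of $W$ if some element of order $d$ fixes a point of $V^\circ$. Divisors of Springer numbers are Springer numbers, and the Steinberg property says that $1$ is the only one. We show that these numbers behave like Springer's regular numbers~\cite{Springer}, which Lehrer and Springer~\cite{LS} characterized by degrees and codegrees (see also~\cite{LM}).

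The role of the degrees is played by the \emph{weights} of $W$. Rains~\cite{Rains} proved the conjecture of Bernstein and Schwarzman~\cite{BS} that $V/W$ is a weighted projective space $\PP(a_0,\ldots,a_n)$. We normalize the weights so that any $n$ of them are coprime. The group $W$ is \emph{genuine} if its linear part is not a complexified Coxeter group. For genuine $W$ we prove that a module of invariant vector fields is free, and we define the \emph{codegrees} $b_0,\ldots,b_n$ to be the degrees of a basis. Let $a(d)$ and $b(d)$ count the weights and the codegrees divisible by $d$.

\begin{theorem}\label{springer}
Let $W$ be an irreducible crystallographic complex reflection group of rank $n\geq2$.
\begin{itemize}
\item[(1)] The stabilizer of any point of $V^\circ$ is cyclic. If $d$ is a Springer number, the subgroups of order $d$ that fix a point of $V^\circ$ form one conjugacy class, and their fixed spaces have dimension $a(d)-1$.
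\item[(2)] If $W$ is not genuine, then $d$ is a Springer number if and only if $a(d)>0$.
\item[(3)] If $W$ is genuine, then $a(d)\leq b(d)$, with equality if and only if $d$ is a Springer number.
\item[(4)] Outside type $A$, the Springer numbers are those given by Tables~\ref{monomialtable} and~\ref{exceptionaltable}. The integers that occur for some $W$ are $1,2,\ldots,8$ and $12$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{main} is elementary and independent of~\cite{Rains}. Theorem~\ref{springer} uses Rains's theorem, whose proof is partly by computer, and part (4) uses his list of weights. Part (1) follows quickly from that theorem by Springer's irreducibility argument. For the lattices $Q^\vee+\alpha Q^\vee$, with $Q^\vee$ a coroot lattice, part (2) is closely related to the classification of commuting triples in compact Lie groups~\cite{BFM}. The main new points of Theorem~\ref{springer} are (3) and (4).

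\begin{example}
Let $\Gamma$ be generated by the quarter turns $c_1$ and $c_2$ of $\CC$ about $0$ and $(1+i)/2$. Let $N$ be the kernel of the map $\Gamma\to\ZZ/4\ZZ$ with $c_1\mapsto1$ and $c_2\mapsto-1$. The nonsplit group $[G(4,2,2)]^*$ is generated by the swap of coordinates and the pairs $(\gamma,\gamma')\in\Gamma^2$ with $\gamma\gamma'\in N$. Its element $(c_1,c_2)$ has order $4$ and fixes the point $(0,(1+i)/2)$, which lies on no mirror.
\end{example}

\begin{example}
The group over $G_{34}$ has weights $1,3,4,6,7,9,12$ and codegrees $0,3,5,6,8,9,11$. Its Springer numbers are $7$ and the divisors of $12$. The number $9$ is excluded because $a(9)=1$ and $b(9)=2$.
\end{example}

\subsection*{Outline}
Section~\ref{setup} fixes notation and gives a reduction to parabolic subgroups. Section~\ref{monomial} treats the monomial groups, split or not. Section~\ref{exceptional} treats the exceptional groups and proves Theorem~\ref{main}. We prove parts (1)--(3) of Theorem~\ref{springer} in Section~\ref{criterion} and part (4) in Section~\ref{computing}. Arbitrary lattices appear in Section~\ref{arbitrary}.

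\section{Reflection groups and parabolic subgroups}\label{setup}

Throughout, $W$ is an irreducible crystallographic reflection group of rank $n\geq2$, with linear part $G=\Lin(W)$ and translation lattice $\Lambda=\Tran(W)$. Groups are \emph{equivalent} if they are conjugate by an affine map, and $W$ \emph{splits} if $W=G\ltimes\Lambda$ for some choice of origin. We write $\mu_d$ for the group of $d$-th roots of unity and put $\om=e^{2\pi i/3}$. By~\cite{Popov}, the group $G$ is $W(A_n)$, or $G(r,p,n)$ with $r\in\{2,3,4,6\}$, or one of
\[
G_4,\ G_5,\ G_8,\ G_{12},\ G_{24},\ G_{25},\ G_{26},\ G_{28},\ G_{29},\ G_{31},\ G_{32},\ldots,G_{37}.
\]
The facts we quote on the structure of these finite groups and on their parabolic subgroups can be found in~\cite{LT} and~\cite[Appendix C]{OT}.

\subsection*{The torus}
The group $G=W/\Lambda$ acts by affine maps on $A=V/\Lambda$. If $v\in V$ has image $x\in A$, then $\Lin$ identifies the stabilizers $W_v$ and $G_x$. So $v$ lies on a mirror exactly when $G_x$ contains a reflection, and we then say that $x$ lies on a mirror. If $g\in G$ does not have the eigenvalue $1$, its fixed set $A^g$ is a coset of $(1-g)^{-1}\Lambda/\Lambda$. Hence
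\begin{equation}\label{count}
|A^g|=|\det(1-g)|^2 .
\end{equation}

\subsection*{Lifting reflections}
The next lemma is part of Popov's theory. We include the short proof.

\begin{lemma}\label{lift}
Every reflection of $G$ is the linear part of a reflection of $W$. If $G$ is generated by $n$ reflections, then $W$ splits.
\end{lemma}

\begin{proof}
Let $H$ be a reflecting hyperplane of $G$, with cyclic pointwise stabilizer $G_H$. The elements $v\mapsto s(v)+u$ of $W$ with $s\in G_H$ and $u\perp H$ form a group. Those with $s\neq1$ are the reflections of $W$ with mirror parallel to $H$. Let $K\leq G_H$ be the linear part of this group. There is a linear character $\chi$ of $G$ that equals $\det$ on reflections about hyperplanes in the orbit of $H$ and equals $1$ on all other reflections. Since reflections generate $W$, we have $\chi(G)=\det(K)$. Thus $\det(G_H)\subset\det(K)$ and $K=G_H$.

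If $n$ reflections generate $G$, their roots are independent. The mirrors of their lifts then meet in a point, which we take as origin.
\end{proof}

\subsection*{Parabolic subgroups}
Let $P\neq1$ be a parabolic subgroup of $G$, that is, the pointwise stabilizer of a subspace. Write $V=U\oplus V^P$, where $U$ is spanned by the roots of $P$. Let $W_P$ be generated by the reflections of $W$ with linear part in $P$. It moves only the $U$-coordinate.

\begin{lemma}\label{parabolic}
The group $W_P$ is a crystallographic reflection group on $U$ with linear part $P$. Every Springer number of $W_P$ is a Springer number of $W$.
\end{lemma}

\begin{proof}
Reflections generate $P$ by~\cite{St64}, so $\Lin(W_P)=P$ by Lemma~\ref{lift}. A reflection with linear part $s$, followed by a translation in $(1-s)\Lambda$, is again a reflection. Hence $W_P$ contains $(1-s)\Lambda$ for each reflection $s\in P$, and these vectors span $U$ over $\RR$.

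Suppose that $w\in W_P$ fixes a point $u\in U$ lying on no mirror of $W_P$. Then $w$ fixes $u+V^P$ pointwise. A mirror of $W$ containing $u+V^P$ would be a mirror of $W_P$, so a general point of $u+V^P$ lies in $V^\circ$.
\end{proof}

\subsection*{Densities}
Let $s\in G$ be a reflection. The mirrors parallel to its hyperplane cut its root line in a discrete periodic set. The \emph{density} $\nu(s)$ is the number of points of this set per unit area. It depends only on the conjugacy class of $s$, and it can be computed in $W_P$ whenever $s\in P$.

\section{The monomial groups}\label{monomial}

We realize the groups over $G(r,p,n)$ inside wreath products, a point of view also taken by Rains~\cite[Section 3]{Rains}. Stabilizers can then be read off from orbits of a rank one group, in the spirit of~\cite{PS}.

\subsection*{Subgroups of wreath products}
Let $\EE$ be the group of maps $z\mapsto\lambda z+u$ of $\CC$ with $|\lambda|=1$. Such a map is a \emph{rotation} if $\lambda\neq1$. If $\Gamma\leq\EE$ is discrete, cocompact and contains a rotation, then $\CC/\Gamma$ is a sphere with cone points of orders
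\[
(m_1,\ldots,m_k)=(2,2,2,2),\quad(3,3,3),\quad(4,4,2)\quad\text{or}\quad(6,3,2),
\]
and $\Gamma=\langle c_1,\ldots,c_k\mid c_j^{m_j}=c_1\cdots c_k=1\rangle$. Every rotation in $\Gamma$ is conjugate to a power of some $c_j$. We put $r=m_1$ and $\xi=e^{2\pi i/r}$, and write $\Lambda_1$ for the translation lattice of $\Gamma$. For $[\Gamma,\Gamma]\leq N\leq\Gamma$, set
\[
W(\Gamma,N,n)=\{(\gamma_1,\ldots,\gamma_n)\in\Gamma^n:\gamma_1\cdots\gamma_n\in N\}\rtimes\Sym_n .
\]
For a normal subgroup $N$ and an automorphism $\varphi$ of $Q=\Gamma/N$ with $\varphi^2=1$, set
\[
W(\Gamma,N,\varphi)=\{(\gamma,\gamma')\in\Gamma^2:\varphi(\gamma N)=\gamma'N\}\rtimes\Sym_2 .
\]

\begin{prop}\label{structure}
Suppose $G=G(r,p,n)$ with $r\geq2$, and with $p<r$ if $n=2$. Then $W$ is equivalent either to some $W(\Gamma,N,n)$ with $N$ generated by $[\Gamma,\Gamma]$ and rotations, or to $W(\Gamma,N,\varphi)$ in one of three cases:
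\begin{itemize}
\item[(a)] $\Gamma$ has type $(4,4,2)$, $N$ is the normal closure of $c_1^2$, $Q$ is dihedral of order $8$, and $\varphi=1$;
\item[(b)] $\Gamma$ has type $(6,3,2)$, $N$ is the normal closure of $c_1^2$, $Q=\Sym_3$, and $\varphi=1$;
\item[(c)] $\Gamma$ has type $(6,3,2)$, $N$ is the normal closure of $c_1^3$, $Q=\mathfrak A_4$, and $\varphi$ is conjugation by a transposition of $\Sym_4$.
\end{itemize}
\end{prop}

\begin{proof}
We have $W\leq\EE\wr\Sym_n$. The reflections of this wreath product are the rotations of one coordinate and the maps $s_{ij}(\gamma):(x_i,x_j)\mapsto(\gamma x_j,\gamma^{-1}x_i)$. By Lemma~\ref{lift}, $W$ contains some $s_{i,i+1}(\gamma_i)$ for each $i<n$. After conjugating by an element of $\EE^n$ we may assume that all $\gamma_i=1$, so that $\Sym_n\leq W$. Put
\[
\Sigma=\{\gamma:s_{12}(\gamma)\in W\},\qquad \Gamma=\langle\Sigma\rangle,\qquad N=\{\gamma:(\gamma,1,\ldots,1)\in W\}.
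\]
Conjugating $s_{12}(1)$ by $(\gamma,1,\ldots,1)$ shows that $N\subset\Sigma$. So all reflections of $W$ lie in $\Gamma\wr\Sym_n$, and $W=D\rtimes\Sym_n$ with $D\leq\Gamma^n$. The group $D$ contains $(\gamma,\gamma^{-1},1,\ldots,1)$ for $\gamma\in\Sigma$. It therefore projects onto $\Gamma$, and $N$ is normal in $\Gamma$.

The projection of $\Lambda$ to the first coordinate spans $\CC$ over $\RR$ and has finite index in $\Gamma$. It is discrete because a nonzero multiple of this projection preserves $\Lambda$. Indeed, one can take $1-\diag(\xi^p,1)$ if $n=2$, and
\[
\bigl(1-\diag(\xi,\xi^{-1},1,\ldots,1)\bigr)\bigl(1-\diag(\xi,1,\xi^{-1},1,\ldots,1)\bigr)
\]
if $n\geq3$. Thus $\Gamma$ has one of the four types above.

\textbf{Abelian quotient.}
If $n\geq3$, the commutators of $(\gamma,\gamma^{-1},1,\ldots)$ and $(\delta,1,\delta^{-1},\ldots)$ for $\gamma,\delta\in\Sigma$ show that $Q=\Gamma/N$ is abelian. Suppose now that $Q$ is abelian, with any $n$. Then $\gamma\mapsto(\gamma,\gamma^{-1},1,\ldots,1)$ is a homomorphism modulo $N^n$, so $\Sigma=\Gamma$ and $W\supset W(\Gamma,N,n)$. Equality holds because the latter group contains all reflections of $W$. The product of the entries maps $W$ onto $N/[\Gamma,\Gamma]$ and kills every $s_{ij}(\gamma)$. Hence this quotient is generated by rotations.

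\textbf{Nonabelian quotient.}
Here $n=2$. Goursat's lemma gives $W=W(\Gamma,N,\varphi)$, with $\varphi^2=1$ because $\Sym_2$ normalizes $D$. The image of $\Sigma$ is the set of elements inverted by $\varphi$, and it generates $Q$. In particular, $\varphi$ induces inversion on the abelianization of $Q$.

By Lemma~\ref{lift}, $N$ contains a rotation of prime order. It contains no $c_j$, since the relation $c_j=1$ makes $\Gamma$ abelian. After renumbering, $N$ contains one of the normal closures in (a)--(c). It equals that closure, since the three listed groups have only abelian proper quotients.

In case (c), $\varphi$ is an odd involution in $\operatorname{Aut}(Q)=\Sym_4$, hence a transposition. In cases (a) and (b), $\varphi$ is trivial on the abelianization, so it is conjugation by some $t\in Q$. An element $t$ of order $4$ in case (a) would invert only the center. So $t^2=1$, and conjugating $W$ by $(1,\tau)$, for a lift $\tau$ of $t$, replaces $\varphi$ by $1$.
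\end{proof}

Table~\ref{monomialtable} lists the subgroups of $\Gamma/[\Gamma,\Gamma]$ generated by powers of the $c_j$, up to renumbering cone points of equal order. To match the names in~\cite{PS}, put the origin at the center of $c_1$. In all rows but one, $W(\Gamma,N,n)$ is then the semidirect product of $G(r,p,n)$ and the lattice $\{x\in\Lambda_1^n:\sum x_i\in N\}$. In the row $[G(4,2,n)]^*$, no point of $\CC$ is fixed both by a quarter turn and by a rotation in $N$, so the group does not split. The groups (a)--(c) are $[G(4,2,2)]_3$, $[G(6,2,2)]_2$ and $[G(6,3,2)]_2$. Their lattices are given by $x_1\equiv x_2\bmod2$ in $\ZZ[i]^2$, by $x_1\equiv x_2\bmod(1-\om)$ in $\ZZ[\om]^2$, and by $x_1\equiv\bar x_2\bmod2$ in $\ZZ[\om]^2$.

\begin{remark}
A further nonsplit group $[G(6,2,2)]^*$ is mentioned in~\cite{PS}. Proposition~\ref{structure} shows that every group over $G(6,2,2)$ splits. This agrees with the foreword to~\cite{Popov}, which reports that a group once thought missing from the classification is already on the list.
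\end{remark}

\begin{table}[htbp]
\caption{Monomial groups. The Springer numbers are the divisors of $d_{\max}$. Here $n\geq2$, and $n\geq3$ if $p=r$.}\label{monomialtable}
\centering\small
\begin{tabular}{llllll}
\toprule
Type of $\Gamma$ & $N/[\Gamma,\Gamma]$ & Group $W$ & Free indices & $d_{\max}$ & Steinberg's thm\\
\midrule
$(2,2,2,2)$ & $1$ & $[G(2,2,n)]^\alpha_1$ & $1,2,3,4$ & $2$ ($1$ if $n=3$) & only for $n=3$\\
 & $\langle c_1\rangle$ & $[G(2,1,n)]^\alpha_5$ & $2,3,4$ & $2$ ($1$ if $n=2$) & only for $n=2$\\
 & $\langle c_1,c_2\rangle$ & $[G(2,1,n)]^\alpha_{2,3,4}$ & $3,4$ & $2$ & \xmark\\
 & all & $[G(2,1,n)]^\alpha_1$ & none & $1$ & \cmark\\
\midrule
$(3,3,3)$ & $1$ & $[G(3,3,n)]_1$ & $1,2,3$ & $3$ & \xmark\\
 & $\langle c_1\rangle$ & $[G(3,1,n)]_2$ & $2,3$ & $3$ & \xmark\\
 & all & $[G(3,1,n)]_1$ & none & $1$ & \cmark\\
\midrule
$(4,4,2)$ & $1$ & $[G(4,4,n)]_1$ & $1,2,3$ & $4$ & \xmark\\
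 & $\langle c_3\rangle$ & $[G(4,2,n)]^*$ & $1,2$ & $4$ & \xmark\\
 & $\langle c_1^2\rangle$ & $[G(4,2,n)]_1$ & $3$ & $1$ & \cmark\\
 & $\langle c_1^2,c_3\rangle$ & $[G(4,2,n)]_2$ & none & $1$ & \cmark\\
 & $\langle c_1\rangle$ & $[G(4,1,n)]_2$ & $3$ & $1$ & \cmark\\
 & all & $[G(4,1,n)]_1$ & none & $1$ & \cmark\\
\midrule
$(6,3,2)$ & $1$ & $[G(6,6,n)]_1$ & $1,2,3$ & $6$ & \xmark\\
 & $\langle c_3\rangle$ & $[G(6,3,n)]_1$ & $2$ & $1$ & \cmark\\
 & $\langle c_2\rangle$ & $[G(6,2,n)]_1$ & $3$ & $1$ & \cmark\\
 & all & $[G(6,1,n)]_1$ & none & $1$ & \cmark\\
\midrule
case (a) & & $[G(4,2,2)]_3$ & & $1$ & \cmark\\
case (b) & & $[G(6,2,2)]_2$ & & $1$ & \cmark\\
case (c) & & $[G(6,3,2)]_2$ & & $4$ & \xmark\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Stabilizers}
Call an index $j$, or its cone point, \emph{free} if $\langle c_j\rangle\cap N=1$.

\begin{prop}\label{monomialnumbers}
The Springer numbers of the groups in Proposition~\ref{structure} are as in Table~\ref{monomialtable}.
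\end{prop}

\begin{proof}
The mirrors of $W(\Gamma,N,n)$ are the hyperplanes $x_i=\gamma x_j$ with $\gamma\in\Gamma$ and $i\neq j$, and the hyperplanes $x_i=z$ with $z$ the center of a rotation in $N$. So $v\in V^\circ$ exactly when its coordinates have distinct images in $\CC/\Gamma$ and the set $J$ of cone points among these images consists of free ones. In that case
\[
W_v\cong\ker\Bigl(\prod_{j\in J}\langle c_j\rangle\longrightarrow\Gamma/N\Bigr).
\]
Every set $J$ of at most $n$ free indices occurs. The kernel is trivial if at most one index is free. In the other rows, $N/[\Gamma,\Gamma]$ is generated by the $c_j$ that are not free. If $J$ contains all free indices, the kernel is then generated by $(c_j)_{j\in J}$, which has order $r$. Smaller sets $J$ give subgroups of this kernel. The full set is available except for $[G(2,2,3)]^\alpha_1$ and $[G(2,1,2)]^\alpha_5$. There $r=2$, and smaller sets give the trivial group.

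In cases (a)--(c), $Q$ acts as a finite rotation group on the sphere $\CC/N$. Let $z,z'\in\CC/N$ be the images of the coordinates of $v$. Then $v$ is on a mirror exactly when $z$ or $z'$ lies over the first cone point, or $z=qz'$ for some $q$ with $\varphi(q)=q^{-1}$. For $v\in V^\circ$, the group $W_v$ is isomorphic to the stabilizer of $(z,z')$ in $W/(N\times N)$.

In cases (a) and (b), suppose that an element of prime order fixes $v\in V^\circ$. Its linear part is diagonal, since an antidiagonal involution is a reflection. Thus some $q\neq1$ fixes $z$ and $z'$. As $z\neq z'$, these are the two poles of $q$. A half turn in the dihedral group $Q$ exchanges them, unless $Q=\Sym_3$ and $q^2=1$. In that case one of the poles lies over the first cone point. Either way $v$ is on a mirror, a contradiction.

In case (c), view $\Sym_4$ as the rotation group of a cube. The transpositions are the half turns about edge axes, and the fibers over the first two cone points are the two inscribed tetrahedra. Let $\varphi$ be conjugation by $t$, and put $z''=tz'$. Then $W/(N\times N)\cong\Sym_4$, where $q$ sends $(z,z'')$ to $(qz,qz'')$ if $q$ is even and to $(qz'',qz)$ if $q$ is odd. The last mirror condition says that a transposition carries $z''$ to $z$. Taking $z=z''$ to be the center of a face gives a point of $V^\circ$ with cyclic stabilizer of order $4$. If an element of order $3$ fixed a point of $V^\circ$, then $z$ and $z'$ would lie over the second cone point, so $z$ and $z''$ would be opposite vertices. But a transposition exchanges any two opposite vertices. So the Springer numbers are $1$, $2$ and $4$.
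\end{proof}

The description of the mirrors also gives the densities in $W(\Gamma,N,n)$. Scale $\Lambda_1$ to have covolume $1$. The mirrors $x_1-x_2\in\Lambda_1$ meet their root line in $\frac12\Lambda_1(e_1-e_2)$, and there are $r/m_j$ points of $\CC/\Lambda_1$ over the $j$-th cone point. Hence
\begin{equation}\label{density}
\nu(\text{transposition})=2,\qquad \nu(\text{diagonal reflection})=\sum_{j\text{ not free}}r/m_j .
\end{equation}

\section{Exceptional groups failing Steinberg's theorem}\label{exceptional}

We treat six exceptional groups directly and reduce the others to parabolic subgroups. No explicit lattices are needed. For $G_4$ and $G_{24}$, the next proposition is known from~\cite{CM} and~\cite{MM}.

\begin{prop}\label{small}
If $G$ is $G_4$, $G_5$, $G_8$ or $G_{24}$, then $2$, $3$, $3$ or $7$, respectively, is a Springer number of $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{lift}, $W$ splits, so we may assume that $G$ acts on $A$ by group automorphisms. Each of the four groups contains $-1$.

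\textbf{The group $G_4$.}
The fixed points of $-1$ form $\frac12\Lambda/\Lambda\cong\FF_2^4$. A reflection has order $3$ and fixes a sublattice of rank $2$, so it fixes exactly three nonzero elements of this group. There are four subgroups of order $3$. So at most $13$ of the $16$ points lie on mirrors.

\textbf{The group $G_5$.}
Here $G=\mu_3\times B$, with $B\leq\mathrm{SU}(2)$ binary tetrahedral, and all reflections have order $3$. Take $g\in B$ of order $3$. By~\eqref{count}, $|A^g|=|A^\om|=9$. Suppose that $x\in A^g$ is fixed by a reflection $s$. The subgroups $\langle g\rangle$ and $\langle s\rangle$ are not conjugate, so $G_x$ contains a Sylow subgroup of $G$ of order $9$, and hence contains $\om$. If all of $A^g$ lay on mirrors, we would get $A^g=A^\om$. The normal closure $B$ of $g$ would then act trivially on $A^\om$. This is impossible because $-1\in B$.

\textbf{The group $G_8$.}
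The image of $G$ in $\mathrm{PGL}_2(\CC)$ is $\Sym_4$. Reflections have order $2$ or $4$, and those of order $2$ map to double transpositions. An element $g$ of order $3$ has eigenvalues $\om,\om^2$, so $|A^g|=9$. If $x\in A^g$ is on a mirror, it is fixed by a reflection $s$ of order $2$. The images of $s$ and $gsg^{-1}$ are distinct commuting involutions in $\mathrm{PGL}_2(\CC)$, so their commutator in $G$ is $-1$. Thus $-x=x$, which forces $x=0$.

\textbf{The group $G_{24}$.}
Here $G=\{\pm1\}\times\mathrm{PSL}_2(\FF_7)$, and an element $g$ of order $7$ has $|A^g|=7$. No proper subgroup of $\mathrm{PSL}_2(\FF_7)$ has order divisible by $14$. So $g$ and any reflection generate a group that contains $[G,G]$ and an element of determinant $-1$, and this group is $G$. Again a point of $A^g$ on a mirror is fixed by $-1$ and must be $0$.
\end{proof}

The groups $G_{12}$ and $G_{31}$ admit both split and nonsplit extensions. One argument covers all of them.

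\begin{prop}\label{twoprimes}
If $G$ is $G_{12}$ or $G_{31}$, then the prime $\ell=n+1$ is a Springer number of $W$.
\end{prop}

\begin{proof}
For $G_{12}$ we have $\ell=3$, and we put $\mathfrak o=\ZZ[\sqrt{-2}]$. For $G_{31}$ we have $\ell=5$, and we put $\mathfrak o=\ZZ[i]$. The lattice $\Lambda$ is an $\mathfrak o$-module, because $c+c^3=\pm\sqrt{-2}$ for $c\in G_{12}$ of order $8$, and $i\in G_{31}$. In both cases $G$ has a normal $2$-subgroup that is irreducible on $V$, with quotient $\Sym_3$ or $\Sym_6$. The reflections form one class of involutions generating $G$. They therefore map to transpositions, after applying an outer automorphism of $\Sym_6$ if necessary.

The prime $\ell$ splits as $\varpi\bar\varpi$ in $\mathfrak o$. Thus $\ell^{-1}\Lambda/\Lambda=E\oplus E'$, where $E=\varpi^{-1}\Lambda/\Lambda$ and $E'=\bar\varpi^{-1}\Lambda/\Lambda$ are $\FF_\ell G$-modules of dimension $n$. They are absolutely irreducible, already under the normal $2$-subgroup, and their Brauer characters are complex conjugate. So $E'$ is dual to $E$.

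Let $g\in G$ have order $\ell$; it generates a Sylow $\ell$-subgroup. Its characteristic polynomial is the $\ell$-th cyclotomic polynomial, since that polynomial has degree $n$ and is irreducible over $\mathfrak o$. Hence $(1-g)^{-1}\Lambda/\Lambda$ has order $\ell^2$ and is killed by $\ell$. It equals $E^g\oplus E'^g$, so both summands are lines and $g$ has a single Jordan block on $E$. The group $N_G(\langle g\rangle)/\langle g\rangle$ has order prime to $\ell$, so it fixes a point of the affine $\FF_\ell$-plane $A^g$. Using this point as origin, identify $A^g$ with $E^g\oplus E'^g$. Choose $x\in A^g$ with both components nonzero.

Suppose that $h\in G_x$ and $hgh^{-1}=g^k$. Then $h$ is trivial on $E^g$ and on $E'^g$. By duality it is also trivial on $E/(g-1)E$. The operator $(g-1)^{n-1}$ induces an isomorphism $E/(g-1)E\to E^g$, and conjugation by $h$ multiplies this operator by $k^{n-1}$. Hence $k^{n-1}\equiv1\pmod\ell$. As $k^n\equiv1\pmod\ell$, we get $k\equiv1$.

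So $\langle g\rangle$ is central in its normalizer in $G_x$. By Burnside's transfer theorem, $G_x$ has a normal $\ell$-complement, which contains all involutions of $G_x$. If $G_x$ contained a reflection, its conjugates under $\langle g\rangle$ would thus generate a group of order prime to $\ell$. But in $\Sym_3$ or $\Sym_6$, the conjugates of a transposition under an $\ell$-cycle generate a symmetric group on at least $\ell$ letters. Hence $x$ lies on no mirror.
\end{proof}

\begin{prop}\label{allfail}
If $G$ is exceptional, then $W$ does not have the Steinberg property.
\end{prop}

\begin{proof}
Ten groups remain. The group $G_4$ is parabolic in $G_{25}$, $G_{26}$ and $G_{32}$. The group $G(4,4,3)$ is parabolic in $G_{29}$, and $G(2,2,4)$ is parabolic in $G_{33},\ldots,G_{37}$. These cases follow from Lemma~\ref{parabolic} and Propositions~\ref{monomialnumbers} and~\ref{small}.

The group $G_{28}=W(F_4)$ has two classes of parabolic subgroups $P$ of type $G(2,1,3)$. The diagonal reflections of each are conjugate to the transpositions of the other. If $W$ had the Steinberg property, both groups $W_P$ would have $N=\Gamma$ by Table~\ref{monomialtable}. By~\eqref{density}, each class of reflections would then have twice the density of the other, which is absurd.
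\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every group over $W(A_n)$ is some $[W(A_n)]^\alpha_1$ and has the Steinberg property~\cite[Section 4]{PS}. This includes $G(3,3,2)=W(A_2)$ and $G(2,2,3)=W(A_3)$. Groups over $G(6,6,2)$ split by Lemma~\ref{lift} and fail to have the property by~\cite[Theorem 7.1]{PS}. Since $G(4,4,2)$ is equivalent to $G(2,1,2)$, all other cases are covered by Propositions~\ref{structure}, \ref{monomialnumbers} and~\ref{allfail}. Finally, $[G(2,1,2)]^\alpha_5$ is equivalent to $[G(2,1,2)]^\alpha_1$, see~\cite[Section 7]{PS}.
\end{proof}

\section{Which numbers are Springer numbers?}\label{criterion}

\subsection*{The cone over the quotient}
We now use the following result.

\begin{theorem}[Rains~\cite{Rains}]\label{rains}
For an irreducible crystallographic complex reflection group $W$, the variety $X=A/G$ is isomorphic to a weighted projective space $\PP(a_0,\ldots,a_n)$.
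\end{theorem}

Let $y_0,\ldots,y_n$ be the homogeneous coordinates, and let $X_1\subset X$ be the open set where $\gcd\{a_i:y_i\neq0\}=1$. By our normalization of the weights, its complement has codimension at least two. On $X_1$ the sheaf $\cO(1)$ is a line bundle. Its pullback extends uniquely to a $G$-linearized line bundle $L$ on the smooth variety $A$, and $y_i$ extends to an invariant section $\theta_i$ of $L^{a_i}$. The bundle $L$ is ample because $A\to X$ is finite. Since sections extend across codimension two,
\[
S:=\bigoplus_{k\geq0}H^0(A,L^k)^G=\CC[\theta_0,\ldots,\theta_n].
\]
Let $T$ be the complement of the zero section in $L^{-1}$. It is the cone $\operatorname{Spec}\bigoplus_kH^0(A,L^k)$ without its vertex. So
\[
\theta=(\theta_0,\ldots,\theta_n):T\longrightarrow Y:=\CC^{n+1}\setminus\{0\}
\]
is the quotient map for $G$. It commutes with $\CC^*$, which acts on $Y$ with weights $a_i$.

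\begin{lemma}\label{stabilizer}
Let $t\in T$ lie over $x\in A$. Let $R_x$ be the subgroup generated by the reflections in $G_x$, and put $d(x)=\gcd\{a_i:\theta_i(t)\neq0\}$. Then $G_t=R_x$, and the action on the fiber over $x$ gives an isomorphism $G_x/R_x\cong\mu_{d(x)}$.
\end{lemma}

\begin{proof}
As $Y$ is smooth, the Chevalley--Shephard--Todd theorem shows that $G_t$ is generated by elements acting as reflections on the tangent space at $t$. They fix the fiber, so they are reflections of $V$. Conversely, a reflection in $G_x$ fixes a connected hypersurface through $x$ and acts on the fibers over it by a constant root of unity. This root of unity is $1$ because the hypersurface meets the preimage of $X_1$. Finally, for $\lambda\in\CC^*$ we have $\lambda t\in G_xt$ exactly when $\lambda$ fixes $\theta(t)$, that is, when $\lambda\in\mu_{d(x)}$.
\end{proof}

Let $\cD\subset Y$ be the image of the part of $T$ over the mirrors. Let $Y_d\subset Y$ be the fixed set of $\mu_d$. It is a coordinate subspace of dimension $a(d)$ with the origin removed. By the lemma,
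\begin{equation}\label{test}
d\text{ is a Springer number}\iff Y_d\not\subset\cD .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{springer}(1)]
Stabilizers of points in $V^\circ$ are cyclic by Lemma~\ref{stabilizer}. The set of $v\in V^\circ$ for which $d$ divides $|W_v|$ is therefore the disjoint union of the sets $V^C\cap V^\circ$, where $C$ runs over the subgroups in question. These sets are closed in $V^\circ$ and form a locally finite family. The quotient of their union by $W$ is $(Y_d\setminus\cD)/\CC^*$, which is connected of dimension $a(d)-1$. So $W$ permutes them transitively, and they have this dimension.
\end{proof}

We will also need the eigenvalues of these stabilizers. Suppose that $x$ lies on no mirror and that $gt=\zeta^{-1}t$. Then $\zeta g$ fixes $t$, and the local isomorphism $\theta$ carries it to the action of $\zeta$ on $Y$. Hence
\begin{equation}\label{eigen}
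\text{the eigenvalues of $g$ on $V$, with an extra $1$, are }\zeta^{a_0},\ldots,\zeta^{a_n}.
\end{equation}

\subsection*{Nongenuine groups}
Here a standard chamber argument suffices.

\begin{lemma}\label{chamber}
Let $\widetilde W$ be a discrete group of affine isometries of $V$ whose linear part preserves $\RR^n$. Let $v\in V$, and let $R$ be generated by the reflections in $\widetilde W_v$. Then $\widetilde W_v=R\rtimes C$, where $C$ fixes a point on no mirror of $\widetilde W$.
\end{lemma}

\begin{proof}
The group $\widetilde W_v$ permutes the open chambers of $\Lin(R)$ in $\RR^n$, and $R$ does so simply transitively. Let $C$ be the stabilizer of a chamber. By averaging, $\Lin(C)$ fixes a vector $\rho$ in that chamber. Then $C$ fixes $v+\varepsilon\rho$, which is on no mirror for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{springer}(2)]
The condition $a(d)>0$ is necessary by~\eqref{test}. If it holds, choose $x$ with $d\mid d(x)$, and apply Lemma~\ref{chamber} at a point over $x$. By Lemma~\ref{stabilizer}, the resulting group $C$ is cyclic of order $d(x)$.
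\end{proof}

\subsection*{Codegrees of genuine groups}
Let $M$ be the $S$-module of $G$-invariant algebraic vector fields on $T$. It is graded: a field has degree $k$ if it raises the degrees of functions by $k$.

\begin{prop}\label{free}
If $W$ is genuine, then $M$ is free, with a homogeneous basis $\eta_0,\ldots,\eta_n$ of degrees $0=b_0<b_1\leq\cdots\leq b_n$.
\end{prop}

\begin{proof}
Let $\cT$ be the tangent sheaf of $T$. As $\theta$ is finite and flat, $\cM=(\theta_*\cT)^G$ is locally free of rank $n+1$ on $Y$. So $M=H^0(Y,\cM)$ is finitely generated. By the cohomological description of depth and the Auslander--Buchsbaum formula, $M$ is free provided that $H^i(Y,\cM)=H^i(T,\cT)^G$ vanishes for $0<i<n$.

The Euler field of the $\CC^*$-action gives an equivariant exact sequence
\begin{equation}\label{euler}
0\longrightarrow\cO_T\longrightarrow\cT\longrightarrow\cO_T\otimes V\longrightarrow0 .
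\end{equation}
Let $0<i<n$. Since $L$ is ample on the abelian variety $A$, we have $H^i(A,L^k)=0$ for $k\neq0$. Using the invariant Hermitian form, we obtain isomorphisms of $G$-modules
\[
H^i(T,\cO_T)=H^i(A,\cO_A)\cong{\textstyle\bigwedge^i}\,\overline V{}^*\cong{\textstyle\bigwedge^i}V .
\]
It remains to show that $\bigwedge^iV$ and $\bigwedge^iV\otimes V$ have no invariants. By a theorem of Steinberg, the exterior powers of $V$ are irreducible and pairwise nonisomorphic (see~\cite{LT}). This settles the first module. An invariant in the second would give $V^*\cong\bigwedge^iV$. A reflection has $\binom{n-1}{i-1}$ eigenvalues different from $1$ on $\bigwedge^iV$, so $i=1$. Then $G$ preserves a nondegenerate bilinear form. The form is not alternating, because reflections do not have determinant $1$. So it is symmetric and $G$ is real, contrary to the hypothesis.

Finally, \eqref{euler} and $V^G=0$ show that $M$ vanishes in negative degrees and that the Euler field spans its part of degree $0$.
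\end{proof}

For $t\in T$, the analytic stalk of $\cM$ at $\theta(t)$ is the module of $G_t$-invariant germs of vector fields at $t$. So the $\eta_j$ are a basis of this module over the invariant germs of functions. In particular, they form a frame of $\cT$ away from the mirrors.

\begin{prop}\label{LScriterion}
Let $W$ be genuine. If $d$ is a Springer number, then the multisets $\{b_0,\ldots,b_n\}$ and $\{-a_0,\ldots,-a_n\}$ agree modulo $d$. Otherwise $b(d)>a(d)$.
\end{prop}

\begin{proof}
Let $d$ be a Springer number and take $y\in Y_d\setminus\cD$. The matrix $(\eta_j\theta_i)$ over $S$ is invertible at $y$. So there is a permutation $\sigma$ such that no $\eta_{\sigma(i)}\theta_i$ vanishes at $y$. This polynomial has degree $a_i+b_{\sigma(i)}$, and $\mu_d$ fixes $y$. Hence $d$ divides $a_i+b_{\sigma(i)}$ for all $i$.

Now suppose that $Y_d\subset\cD$. If $a(d)=0$, the claim follows from $b_0=0$. Otherwise choose a component $Z$ of $\theta^{-1}(Y_d)$ of dimension $a(d)$. Let $t$ be a general point of $Z$, so that its stabilizer $K$ in $G\times\mu_d$ fixes $Z$ pointwise. The projection $K\to\mu_d$ is onto because $\theta(t)\in Y_d$. Its kernel $R=G_t$ is nontrivial because $\theta(t)\in\cD$.

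Choose analytic coordinates centered at $t$ in which $K$ acts linearly on a vector space $E$. Write $E=E^R\oplus U$ with $U$ stable under $K$. Then $U\neq0$ and $\dim E^K\geq a(d)$. The fiber of $\cM$ at $\theta(t)$ is $F/\mathfrak mF$, where $F$ is the module of $R$-invariant germs of vector fields and $\mathfrak m$ is the ideal of $R$-invariant germs of functions vanishing at $0$. The group $K$ acts on this fiber through $\mu_d$. The basis $\eta_0,\ldots,\eta_n$ shows that its invariants have dimension $b(d)$.

The constant fields from $E^K$ and the Euler field of $U$ are $K$-invariant. Since $U$ has no $R$-invariant vectors or linear forms, the terms of order at most one in any element of $\mathfrak mF$ form a linear vector field on $E^R$. So a basis of $E^K$ together with the Euler field of $U$ stays independent in $F/\mathfrak mF$. This gives $b(d)\geq a(d)+1$.
\end{proof}

Theorem~\ref{springer}(3) follows at once.

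\section{Codegrees of the exceptional groups}\label{computing}

The weights in Table~\ref{exceptionaltable} are those found by Rains~\cite[Section 4]{Rains}, put in our normalization; for Coxeter groups see also~\cite{BS}. Every crystallographic reflection group over one of the listed groups $G$ has one of the listed systems of weights. We compute the remaining columns.

\begin{table}[htbp]
\caption{Groups with exceptional linear part or with linear part $G(6,6,2)$. The Springer numbers are the divisors of the entries in the last column.}\label{exceptionaltable}
\centering\small
\begin{tabular}{llll}
\toprule
Linear part & Weights & Codegrees & Springer numbers\\
\midrule
$G_4$ & $1,1,2$ & $0,1,1$ & $2$\\
$G_5$ & $1,2,3$ & $0,1,2$ & $3$\\
$G_8$ & $1,2,3$ & $0,1,2$ & $3$\\
$G_{12}$, split & $1,2,3$ & $0,2,4$ & $3$\\
$G_{12}$, nonsplit & $1,3,8$ & $0,5,7$ & $3,8$\\
$G_{24}$ & $1,2,4,7$ & $0,3,5,6$ & $4,7$\\
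$G_{25}$ & $1,2,2,3$ & $0,1,1,2$ & $2,3$\\
$G_{26}$ & $1,2,3,4$ & $0,1,2,3$ & $4$\\
$G_{26}$ & $1,3,4,6$ & $0,2,3,5$ & $4,6$\\
$G_{29}$ & $1,2,4,5,8$ & $0,3,4,6,7$ & $5,8$\\
$G_{31}$, split & $1,2,3,4,5$ & $0,2,3,4,6$ & $5$\\
$G_{31}$, nonsplit & $1,4,5,8,12$ & $0,4,7,8,11$ & $5,12$\\
$G_{32}$ & $2,3,4,5,6$ & $0,1,2,3,4$ & $5,6$\\
$G_{33}$ & $1,1,3,3,4,6$ & $0,2,3,3,5,5$ & $4,6$\\
$G_{34}$ & $1,3,4,6,7,9,12$ & $0,3,5,6,8,9,11$ & $7,12$\\
\midrule
$G(6,6,2)$ & $1,1,2$ & & $2$\\
$G(6,6,2)$ & $1,2,3$ & & $2,3$\\
$G_{28}=W(F_4)$ & $1,1,2,2,3$ & & $2,3$\\
$G_{28}=W(F_4)$ & $1,2,2,3,4$ & & $3,4$\\
$G_{35}=W(E_6)$ & $1,1,1,2,2,2,3$ & & $2,3$\\
$G_{36}=W(E_7)$ & $1,1,2,2,2,3,3,4$ & & $3,4$\\
$G_{37}=W(E_8)$ & $1,2,2,3,3,4,4,5,6$ & & $4,5,6$\\
\bottomrule
\end{tabular}
\end{table}

Write $|a|=\sum a_i$ and $|b|=\sum b_j$. Let $H$ run over the images of the mirrors in $A$, and let $e_H$ be the order of the pointwise stabilizer of $H$.

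\begin{lemma}\label{sum}
If $W$ is genuine, then
\[
\frac{|b|}{|a|}=\frac{\sum_H\operatorname{vol}(H)}{\sum_H(e_H-1)\operatorname{vol}(H)} .
\]
\end{lemma}

\begin{proof}
The sequence~\eqref{euler} trivializes $\det\cT$ in degree $0$. So $\eta_0\wedge\cdots\wedge\eta_n$ and $d\theta_0\wedge\cdots\wedge d\theta_n$ are sections of $L^{|b|}$ and $L^{|a|}$. Neither vanishes off the mirrors. Near a general point over $H$, the stabilizer multiplies one coordinate $z$ by $\mu_{e_H}$. The invariant functions are generated by $z^{e_H}$ and the other coordinates, and the invariant fields by $z\partial_z$ and the other coordinate fields. The two sections thus have divisors $\sum H$ and $\sum(e_H-1)H$. The volume of a divisor in the flat K\"ahler metric is a linear function of its class, which gives the formula.
\end{proof}

\begin{prop}\label{codegrees}
The codegrees of the genuine exceptional groups are as in Table~\ref{exceptionaltable}.
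\end{prop}

\begin{proof}
Let $\mathbf b$ be the unordered list of the positive integers $b_1,\ldots,b_n$. Proposition~\ref{LScriterion} gives two rules.
\begin{itemize}
\item If $d$ is a Springer number, then $\mathbf b$ agrees modulo $d$ with the list of the $-a_i$, with one zero removed. In particular, $d$ divides $|a|+|b|$.
\item If $d$ is not a Springer number, then $d$ divides at least $a(d)$ entries of $\mathbf b$.
\end{itemize}
Lemma~\ref{sum} gives $|b|=|a|/2$ for $G_4$, $G_5$, $G_{25}$ and $G_{32}$, whose reflections have order $3$. It gives $|b|=|a|$ for $G_{12}$, $G_{24}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$, whose reflections have order $2$. We use the Springer numbers found in Sections~\ref{monomial} and~\ref{exceptional}, together with Lemma~\ref{parabolic}.

\textbf{The groups $G_4$, $G_5$, $G_8$, $G_{24}$ and $G_{25}$.}
For $G_4$, $G_5$ and $G_{25}$, the sums $|b|=2$, $3$ and $4$ determine $\mathbf b$. For $G_8$, some $e_H$ equals $4$, so $|b|<6$. Also $\mathbf b\equiv(1,2)$ modulo $3$, so $\mathbf b=(1,2)$. For $G_{24}$, we have $\mathbf b\equiv(3,5,6)$ modulo $7$ and $|b|=14$.

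\textbf{The group $G_{12}$.}
Take the weights $1,2,3$. If $2$ were a Springer number, some $x\in A$ would have $G_x=\{\pm1\}$. Its orbit would consist of $24$ fixed points of $-1$, but there are only $16$. So $\mathbf b$ has an even entry, and $|b|=6$ gives $\mathbf b=(2,4)$.

For the weights $1,3,8$, choose $x$ with $d(x)=8$. The only subgroups of $G_{12}\cong\mathrm{GL}_2(\FF_3)$ that map onto $\mu_8$ are cyclic of order $8$. So $R_x=1$, and $8$ is a Springer number. Hence $\mathbf b=(5,7)$.

\textbf{The group $G_{26}$.}
There are $12$ reflecting hyperplanes with reflections of order $3$ and $9$ with reflections of order $2$. Both classes meet a parabolic subgroup $P=G(3,1,2)$. By~\eqref{density}, their densities are in the ratio $3:2$ if $W_P=[G(3,1,2)]_1$ and $1:2$ if $W_P=[G(3,1,2)]_2$. Accordingly, $|b|/|a|$ is $54/90=3/5$ or $30/42=5/7$. Since $|b|$ is an integer, the first case has $|a|=10$ and $|b|=6$, and the second has $|a|=14$ and $|b|=10$.

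In the first case $3\nmid|a|+|b|$, so $3$ divides an entry and $\mathbf b=(1,2,3)$. In the second case $3$ is a Springer number because of $W_P$, so $\mathbf b$ is $(2,2,6)$ or $(2,3,5)$. The parabolic subgroup $G_4$ makes $2$ a Springer number, so exactly one entry is even. Thus $\mathbf b=(2,3,5)$.

\textbf{The group $G_{29}$.}
The parabolic subgroup $G(4,4,3)$ gives $\mathbf b\equiv(2,3,3,4)$ modulo $4$, and $|b|=20$. If $8$ were not a Springer number, $\mathbf b$ would be $(3,3,6,8)$ or $(2,3,7,8)$. Neither list contains a multiple of $5$, and neither has distinct residues modulo $5$. This contradicts the two rules for $d=5$. So $8$ is a Springer number, and $\mathbf b=(3,4,6,7)$.

\textbf{The group $G_{31}$ with weights $1,2,3,4,5$.}
We first show that neither $3$ nor $2$ is a Springer number. If $3$ were, some stabilizer $G_x=\langle g\rangle$ would have order $3$, with eigenvalues $\om,\om,\om^2,\om^2$ by~\eqref{eigen}. The finite group $G_{31}$ has degrees $8,12,20,24$, and $3$ is one of its regular numbers. By~\cite[Theorems 3.4 and 4.2]{Springer}, $g$ is regular and its centralizer has order $12\cdot24$. The orbit of $x$ under the centralizer would consist of $96$ points of $A^g$, but $|A^g|=81$.

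If $2$ were a Springer number, some $w\in W$ of order $2$ would fix a line whose general point has stabilizer $\langle w\rangle$. Then $-\Lin(w)$ is a reflection of $G$, and the line is parallel to its root line. The pointwise stabilizer of a root line is $P=G(4,2,3)$, of order $192$. Write $V=U\oplus V^P$ as before. The elements of $W$ that move only the $U$-coordinate form a group containing $w$ and $W_P$, with linear part $P$. So $P$ acts on $U/(\Lambda\cap U)$ and permutes the $64$ fixed points of its central element $\Lin(w)$. Each of them has a stabilizer of order at least $3$. Hence at least three elements of $W$ fix the line pointwise, a contradiction.

Thus $\mathbf b$ contains a multiple of $3$ and at least two even entries. Since $5$ is a Springer number and $|b|=15$, it arises from $(1,2,3,4)$ by adding $5$ to one entry. Only $\mathbf b=(6,2,3,4)$ is possible.

\textbf{The group $G_{31}$ with weights $1,4,5,8,12$.}
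A general point of $Y_4$ comes from a point $x\in A$ with $d(x)=4$ whose stabilizer fixes a surface pointwise. So $G_x$ lies in a parabolic subgroup of rank $2$. These have types $A_1\times A_1$, $A_2$ and $G(4,2,2)$. An element $g$ generating $G_x/R_x\cong\mu_4$ can exist only in the last type, and there $g^2$ acts as $-1$ on the span of the roots. If $s\in G_x$ were a reflection, then $g^2s$ would be one too, giving $g^2\in R_x$. So $R_x=1$, and $4$ is a Springer number.

Thus $\mathbf b\equiv(3,3,4,4)$ modulo $4$. Its entries are distinct modulo $5$, because $5$ is a Springer number. So the odd entries sum to at least $10$ and the even ones to at most $20$. Since $8\nmid60$, some entry is divisible by $8$. If some entry were divisible by $12$, then $\mathbf b=(3,7,8,12)$, which has repeated residues modulo $5$. So $12$ is a Springer number, and $\mathbf b=(4,7,8,11)$.

\textbf{The group $G_{32}$.}
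The row for $G_{25}$ shows that $3$ is a Springer number of that parabolic subgroup. So $\mathbf b$ arises from $(1,1,2,3)$ by adding $3$ to one entry. Since $4\nmid30$, some entry is divisible by $4$. Hence $\mathbf b=(1,2,3,4)$.

\textbf{The group $G_{33}$.}
The parabolic subgroups $G(3,3,3)$ and $G(2,2,4)$ make $3$ and $2$ Springer numbers. So $\mathbf b$ arises from $(2,2,2,3,3)$ by two additions of $3$, and exactly one entry is even. Hence $\mathbf b=(2,3,3,5,5)$.

\textbf{The group $G_{34}$.}
The parabolic subgroup $G_{33}$ makes $6$ and $4$ Springer numbers. So $\mathbf b$ arises from $(2,3,3,5,5,6)$ by three additions of $6$. Exactly one entry is divisible by $4$, so an odd number of the additions go to even entries. Since $9\nmid84$, some entry is divisible by $9$. The only list with a multiple of $7$ that meets the parity condition is $(14,3,3,5,5,12)$, and it has no multiple of $9$. Thus $7$ is a Springer number, and the entries are distinct modulo $7$. One addition must then go to a $3$ and one to a $5$. As $2\equiv9\pmod7$, the last goes to the $2$. Hence $\mathbf b=(3,5,6,8,9,11)$.
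\end{proof}

The last column of Table~\ref{exceptionaltable} now follows from Theorem~\ref{springer}(2) and (3). Together with Proposition~\ref{monomialnumbers}, this proves Theorem~\ref{springer}(4).

\section{Arbitrary invariant lattices}\label{arbitrary}

The main theorem of~\cite{PS} is phrased for any $G(r,p,n)$-invariant lattice. Its proof concerns the lattices in Popov's list, for which the semidirect product is generated by reflections. Other lattices exist. For example, $\ZZ[\om]^3+\ZZ[\om](1,1,1)/(1-\om)$ is $G(3,1,3)$-invariant, but its vectors on root lines all lie in $\ZZ[\om]^3$. We show that Steinberg's theorem always fails for such lattices.

\begin{theorem}\label{lattices}
Let $G$ be an irreducible finite reflection group of rank $n\geq2$, and let $\widetilde\Lambda$ be any $G$-invariant lattice of rank $2n$. Then $\widetilde W=G\ltimes\widetilde\Lambda$ acts freely off its mirrors if and only if it is equivalent to one of the reflection groups in Theorem~\ref{main}.
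\end{theorem}

\begin{proof}
The reflections of $\widetilde W$ generate a normal subgroup $W=G\ltimes\Lambda$. It is crystallographic, since it contains $(1-s)\widetilde\Lambda$ for every reflection $s\in G$. Suppose that $\widetilde W$ acts freely on $V^\circ$. Then $W$ is one of the groups in Theorem~\ref{main}, and we must show that $\widetilde\Lambda=\Lambda$. Suppose instead that $t\in\widetilde\Lambda\setminus\Lambda$. By normality, $(1-g)t\in\Lambda$ for all $g\in G$.

If $G$ is a Coxeter group, take a Coxeter element $c$. It does not have the eigenvalue $1$, so $v\mapsto cv+t$ has a fixed point. This map is not in $W$, so the stabilizer of that point is not generated by reflections. Lemma~\ref{chamber} then gives a contradiction.

Now let $W$ be genuine. If $W=[G(6,2,2)]_2$, then $G$ contains the scalar $\xi=e^{2\pi i/6}$. This gives $\xi^{-1}t=(1-\xi)t\in\Lambda$, so $t\in\Lambda$, a contradiction. The coordinates $(x_1\pm x_2)/2$ turn $[G(4,2,2)]_3$ into $[G(4,2,2)]_2$. So we may assume that $W=W(\Gamma,N,n)$, where $\Gamma=\mu_r\ltimes\Lambda_1$, $r\geq3$ and $N$ contains a rotation. Take for $g$ the transpositions and $\diag(\xi,\xi^{-1},1,\ldots,1)$. We find that all $t_j$ are congruent modulo $\Lambda_1$ to one number $h$ with $(1-\xi)h\in\Lambda_1$.

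If $h\in\Lambda_1$, the coset $tW$ contains $(\gamma,1,\ldots,1)$ for all $\gamma$ in the coset $(t_1+\cdots+t_n)N$. This coset contains a rotation, so $\widetilde W$ has a reflection outside $W$, which is impossible. Hence $h\notin\Lambda_1$, and $r$ is $3$ or $4$. Translation by $h$ normalizes $\Gamma$ and induces an automorphism $f\neq1$ of the sphere $\CC/\Gamma$.

If $r=3$, then $N=\Gamma$. The map $f$ has order $3$ and permutes the cone points cyclically, so its two fixed points are not cone points. There is therefore an $f$-stable set of $n$ points containing no cone point. A vector $v$ whose coordinates lift this set lies in $V^\circ$ and satisfies $v+t\in Wv$. So it has a nontrivial stabilizer in $\widetilde W$, a contradiction.

If $r=4$, take $\Lambda_1=\ZZ[i]$ and $h=(1+i)/2$. The lattice $\Lambda$ contains all vectors of $\ZZ[i]^n$ whose coordinate sum is divisible by $1+i$. So we may assume that
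\[
t=(t_1,h,-h,\ldots,h,-h)\ \text{ for $n$ odd},\qquad t=(h,t_2,h,-h,\ldots,h,-h)\ \text{ for $n$ even},
\]
with $t_2\in\{-h,ih\}$. Define $g\in G$ in blocks. It swaps the coordinates of each pair $(h,-h)$, acts by $(x,y)\mapsto(iy,-ix)$ on a pair $(h,ih)$, and acts by $-1$ on the first coordinate if $n$ is odd. Then $v\mapsto gv+t$ fixes every point whose pairs have the form $(y+h,y)$ or $(iy+h,y)$, respectively, and whose first coordinate is $t_1/2$ if $n$ is odd. The number $t_1/2$ is not a center of rotation, as $t_1\notin\ZZ[i]$. Since $f\neq1$, the coordinates of a general such point have distinct images in $\CC/\Gamma$, none of them a cone point. This point lies in $V^\circ$, which is the final contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1} R. Auffarth and G. Lucchini Arteche, \emph{Smooth quotients of abelian varieties by finite groups}, arXiv:1801.00028.

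\bibitem{AL2} R. Auffarth and G. Lucchini Arteche, \emph{Smooth quotients of complex tori by finite groups}, with an appendix by S. Griffeth, arXiv:1912.05327.

\bibitem{BS} J. Bernstein and O. Schwarzman, \emph{Chevalley's theorem for the complex crystallographic groups}, J. Nonlinear Math. Phys. 13 (2006), 323--351.

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002), no. 747.

\bibitem{CM} B. Cot\'e and J. McCammond, \emph{A complex euclidean reflection group with an elegant complement complex}, arXiv:1707.06624.

\bibitem{Deraux} M. Deraux, \emph{Non-arithmetic ball quotients from a configuration of elliptic curves in an Abelian surface}, arXiv:1611.05112.

\bibitem{KTY} J. Kaneko, S. Tokunaga and M. Yoshida, \emph{Complex crystallographic groups II}, J. Math. Soc. Japan 34 (1982), 595--605.

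\bibitem{LM} G. I. Lehrer and J. Michel, \emph{Invariant theory and eigenspaces for unitary reflection groups}, C. R. Math. Acad. Sci. Paris 336 (2003), 795--800.

\bibitem{LS} G. I. Lehrer and T. A. Springer, \emph{Reflection subquotients of unitary reflection groups}, Canad. J. Math. 51 (1999), 1175--1193.

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{MM} D. Markushevich and A. Moreau, \emph{Action of the automorphism group on the Jacobian of Klein's quartic curve}, arXiv:2107.03745.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{Popov} V. L. Popov, \emph{Discrete complex reflection groups}, Comm. Math. Inst. Rijksuniv. Utrecht 15 (1982); edited version with a new foreword, Commun. Math. 30 (2022), no. 3, 303--375, arXiv:2304.08941.

\bibitem{PS} P. Puente and A. V. Shepler, \emph{Steinberg's theorem for crystallographic complex reflection groups}, arXiv:1802.03854.

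\bibitem{Rains} E. M. Rains, \emph{Quotients of abelian varieties by reflection groups}, arXiv:2303.04786.

\bibitem{Springer} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem{St64} R. Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. 112 (1964), 392--400.

\bibitem{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
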